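# Controlling Lipschitz maps: the Kupavskii–Pach–Tardos conjecture holds for $m<d$ and fails for $m=d\ge2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence $(x_i)$ in $\mathbb R^m$ is $d$-controlling if there are $y_i\in\mathbb R^d$ such that every Lipschitz map $f:\mathbb R^m\to\mathbb R^d$ satisfies $|f(x_i)-y_i|<1$ for some $i$. Kupavskii, Pach and Tardos conjectured that for $m\le d$ this is equivalent to $\sup_n n^{-d}\#\{i:|x_i|\le n\}=\infty$, and proved it for $m=1$. We decide all remaining cases. The conjecture is true whenever $m<d$, and false whenever $m=d\ge2$.

## 1. Introduction

We call the $y_i$ *labels*, and say that $(x_i,y_i)$ *controls* $f$ if $|f(x_i)-y_i|<1$. Whether a sequence is $d$-controlling does not depend on the norms used. Write $N(n)=\#\{i:|x_i|\le n\}$ and consider the condition
$$\sup_{n\in\mathbb N}N(n)/n^d=\infty.\tag{1}$$

**Previous results.** The problem is due to Makai and Pach [MP]. The best results I know of are those of Kupavskii, Pach and Tardos [KPT]:

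- Condition (1) is necessary, for all $m$ and $d$.
- Condition (1) is sufficient for $m=1$.
- For $m\le d$, a stronger local condition is sufficient: for each $\alpha>0$ and all sufficiently large $|x|$, the ball of radius $\alpha$ about $x$ contains at least $|x|^{d-m}$ terms.

Their Conjecture 3 asserts that (1) is sufficient whenever $m\le d$. To my knowledge it was open for every $m\ge2$.

**New results.**

**Theorem 1.** *Let $m<d$. A sequence in $\mathbb R^m$ is $d$-controlling if and only if it satisfies (1).*

**Theorem 2.** *For every $d\ge2$ there is a sequence of distinct points in $\mathbb R^d$ that satisfies (1) and is not $d$-controlling. In fact, in the Euclidean norm, every choice of labels leaves some $4$-Lipschitz map uncontrolled.*

**Theorem 3.** *A sequence in $\mathbb R^d$ with $\sup_{n\ge2}N(n)/(n^d\log^{d+1}n)=\infty$ is $d$-controlling.*

Thus the conjecture holds exactly when $m<d$ or $m=d=1$. Theorem 2 contrasts with Gáspár's recent solution [G] of Laczkovich's problem, where size alone does suffice: every set of measure one in $\mathbb R^d$ maps by a $1$-Lipschitz map onto a cube of side $c(d)$. We do not use that result. We also do not address the second conjecture of [KPT], which concerns $m>d$.

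**Outline.** Theorems 1 and 3 follow from an elementary merging argument (Section 2). For Theorem 2 we distribute points according to Riesz products $K\prod_j\xi(i_jx)$. Here $\xi$ is a trigonometric polynomial close to $1$, with frequencies in nearly all directions.

A successful labelling converges to a rectifiable set that meets Lipschitz graphs. Removing the factors one at a time gives inequalities between tangent planes at consecutive scales (Sections 3–5). Where the density is low, these planes must be invisible to maps of small slope. They cannot adjust cheaply to waves in all directions, and a maximum principle then propagates the invisibility to arbitrarily high densities (Sections 6–7).

Encoding an oscillating density in a discrete set is an idea of Burago–Kleiner [BK] and McMullen [Mc]. Discarding the unrectifiable part of a limit by projections is familiar from Almgren's work [A]. We also use two-scale limits in the spirit of Nguetseng [N].

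**Standard tools.** We use the area formula for rectifiable sets [F, §3.2], differentiation of measures and the weak $(1,1)$ maximal inequality [Ma, Ch. 2], and the following two facts [Ma, Theorems 6.9, 15.6, 18.1].

- For a finite measure $\mu$ on $\mathbb R^{2d}$, the set where $\limsup_{r\to0}r^{-d}\mu(B(p,r))>0$ has $\sigma$-finite $\mathcal H^d$ measure. It splits into a countably $d$-rectifiable part and a purely unrectifiable part.
- (Besicovitch–Federer.) A purely $d$-unrectifiable Borel subset of $\mathbb R^{2d}$ of $\sigma$-finite $\mathcal H^d$ measure has null projection along almost every $d$-plane.

## 2. Proof of Theorems 1 and 3

In this section we use the maximum norm.

**Lemma 4.** *Let $n,L\ge1$, and let $J$ be the least integer with $2^J\ge8Ln$. Let $\varepsilon_0,\dots,\varepsilon_{J-1}>0$ have sum at most $1/4$. Any finite family of more than*
$$2^d\sum_{j<J}2^{jd}\bigl(2^{J-j}/\varepsilon_j\bigr)^m\tag{2}$$
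*points of $[-n,n]^m$ can be labelled so as to control every $L$-Lipschitz $f$ with $|f(0)|\le L$.*

*Proof.* Put $r_j=\varepsilon_j2^j/L$, $R_0=1/2$ and $R_{j+1}=2(R_j-Lr_j)$. Then $R_j=2^j(\frac12-\sum_{i<j}\varepsilon_i)\ge2^j/4$.

A *$j$-team* is a subfamily of $2^{jd}$ points together with an *anchor* $a\in[-n,n]^m$, having the following property. For every $y\in\mathbb R^d$, the subfamily can be labelled so as to control all $L$-Lipschitz $f$ with $|f(a)-y|\le R_j$. Each point is a $0$-team anchored at itself.

Any $2^d$ disjoint $j$-teams with anchors within $r_j$ of a point $a\in[-n,n]^m$ form a $(j+1)$-team anchored at $a$. Indeed, split a cube of radius $R_{j+1}$ into $2^d$ cubes of radius $R_j-Lr_j$, and give one centre to each team.

At stage $j$, partition $[-n,n]^m$ into $\lceil2n/r_j\rceil^m\le(2^{J-j}/\varepsilon_j)^m$ cells of diameter at most $r_j$. Merge the $j$-teams anchored in each cell in groups of $2^d$, discarding fewer than $2^d$ teams per cell. The total number of discarded points is at most (2), so a $J$-team survives. Its anchor satisfies $|f(a)|\le2Ln\le R_J$, so we may take $y=0$. ∎

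For $m<d$, take $\varepsilon_j=1/(8(J-j)^2)$. Then (2) is $O((Ln)^d)$. For $m=d$, take $\varepsilon_j=1/(4J)$. Then (2) is $O((Ln)^d\log^{d+1}(2Ln))$.

The growth hypotheses of Theorems 1 and 3 survive the deletion of finitely many terms. We can therefore apply the lemma for $L=1,2,\dots$ to pairwise disjoint finite subfamilies, and this controls every Lipschitz map. Necessity in Theorem 1 is [KPT, Theorem 1]. ∎

## 3. Planes and their Jacobians

From now on $m=d\ge2$. Vectors carry the Euclidean norm and matrices the Frobenius norm. Let $\mathcal B_r=\{B\in\mathbb R^{d\times d}:|B|<r\}$, $a\otimes e=ae^{\mathsf T}$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

Let $T\subset\mathbb R^d\times\mathbb R^d$ be a linear $d$-plane, with an orthonormal basis given by the columns of $\binom XY$. Put
$$P_T(B)=\det(Y-BX),\qquad J_T=|\det X|\le1.$$
The polynomial $P_T$ is defined up to sign, and $|P_T(B)|$ is the Jacobian of $(x,y)\mapsto y-Bx$ on $T$. It is not identically zero. It is affine along rank-one lines, hence harmonic.

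The *marks* of $T$ are the functions $0$, $(P_T)_+$, $(-P_T)_+$ and $|P_T|$. Let $\mathcal G$ be the set of all marks of all planes. It is compact under locally uniform convergence. Its elements are subharmonic, and convex along rank-one lines. For $0<r<R$ there are $c,C>0$ such that every $g\in\mathcal G$ satisfies
$$\sup_{\mathcal B_r}g\le C\int_{\mathcal B_R}g,\qquad\text{and}\qquad \int_{\mathcal B_R}g\ge c\ \text{ unless }g=0\text{ on }\mathcal B_r.\tag{3}$$
The first bound follows from subharmonicity. For the second, the polynomials $\pm P_T$ that are nonnegative somewhere on $\overline{\mathcal B_r}$ form a compact set. By the maximum principle, each of them is positive somewhere in $\mathcal B_R$.

**Lemma 5.** *Each of the two sets $\{B\in\mathcal B_L:\pm P_T(B)>0\}$ is connected or empty.*

*Proof.* We may assume that $Z=\{B\in\mathcal B_L:P_T(B)=0\}$ is nonempty. It is the union of the convex sets $\{B\in\mathcal B_L:Bx=y\}$ over the lines $\mathbb R(x,y)\subset T$ with $|y|<L|x|$. These lines form the positivity set of a quadratic form in a projective space, which is connected. Moreover, $y\otimes x/|x|^2$ selects a point of each convex set continuously. So $Z$ is connected.

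Let $B_*\in Z$, and let the kernel of $Y-B_*X$ have dimension $r$. Near $B_*$, the polynomial $P_T(B)$ is a nonvanishing multiple of the determinant of an $r\times r$ Schur complement $S(B)$, with $S(B_*)=0$. Since $X$ is injective on the kernel, $S$ is a submersion at $B_*$. In a ball about $0$, the $r\times r$ matrices whose determinant has a given sign form a connected set accumulating at $0$.

Hence $B_*$ lies in the closure of exactly one component of $\{P_T>0\}\cap\mathcal B_L$, and this component is locally constant in $B_*\in Z$. Every component has a limit point in $Z$, so there is only one. The same applies to $-P_T$. ∎

## 4. A compactness theorem for blocking sets

Let $Q=[0,1]^d$. Let $\mathcal F_L$ be the set of $C^1$ maps $f:[-1,2]^d\to\mathbb R^d$ with $\max|f|<1$ and $\max|Df|<L$.

A *marked set* is a countably $d$-rectifiable Borel set $\Gamma\subset Q\times[-1,1]^d$, with a Borel choice of planes $T_p$, tangent almost everywhere, and of marks $g_p$ of $T_p$. It *catches* $f$ at $p=(x,f(x))$ if $p\in\Gamma$ and $g_p(Df(x))>0$. By the area formula, if $y'$ is random with density $\vartheta$, the expected number of catches of $f+y'$ is
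$$\int_\Gamma\vartheta(y-f(x))\,g_p(Df(x))\,d\mathcal H^d(p),\qquad p=(x,y).\tag{4}$$

We call $\Gamma$ an *$L$-blocker* if, for every $C^1$ map $f_0$, it catches $f_0+a$ for almost every affine map $a$ with $f_0+a\in\mathcal F_L$. The set of caught maps is analytic, hence universally measurable.

A finite measure $\nu$ on $\mathbb T^d\times\mathcal G$ *$L$-dominates* a function $\phi$ if
$$\phi(B)\le\int g(B+Dv(z))\,d\nu(z,g)\tag{5}$$
for all matrices $B$ and all $v\in C^1(\mathbb T^d,\mathbb R^d)$ with $\max|B+Dv|<L$.

**Proposition 6.** *Let $\Gamma_i$ be $L$-blockers of uniformly bounded measure, where $i$ runs through an infinite set of positive integers. Let $V_i$ be the image of $\mu_i=\mathcal H^d|_{\Gamma_i}$ under $p\mapsto(p,\ ix\bmod\mathbb Z^d,\ g_p)$. Pass to a subsequence along which $V_i\to V$ weakly. Then there are an $L$-blocker $\Gamma$ and a measurable family $(\nu_p)_{p\in\Gamma}$ such that $\nu_p$ $L$-dominates $g_p$ and*
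$$\int_\Gamma\delta_p\otimes\nu_p\,d\mathcal H^d(p)\le V.\tag{6}$$

*Proof.* **Step 1: construction.** Let $\mu=\lim\mu_i$. Split its set of positive upper $d$-density into a rectifiable part $\Gamma$ and a purely unrectifiable part $\Sigma$. Cover almost all of $\Gamma$ by countably many $C^1$ manifolds, and differentiate $V$ with respect to their surface measures.

After moving a null set from $\Gamma$ to $\Sigma$, we obtain finite measures $\nu_p$ satisfying (6), such that for all $p\in\Gamma$ and all compactly supported continuous $\Phi$,
$$r^{-d}\int\Phi\Bigl(\frac{p'-p}r,z,g\Bigr)dV(p',z,g)\longrightarrow\int_{T_p}\int\Phi\,d\nu_p\,d\mathcal H^d\qquad(r\to0).\tag{7}$$
For $p\notin\Gamma\cup\Sigma$, (7) holds with $\nu_p=0$ and $T_p=\{0\}\times\mathbb R^d$.

For $p\notin\Sigma$, let $g_p$ be the sum of those of the two functions $(\pm P_{T_p})_+$ that $\nu_p$ $L$-dominates. They are never both positive, so $\nu_p$ $L$-dominates $g_p$. Off $\Gamma$ we have $g_p=0$. The marks are Borel, since (5) can be tested on a countable set of pairs $(B,v)$. It remains to show that $\Gamma$ is an $L$-blocker.

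**Step 2: local patterns.** Fix a continuous probability density $\vartheta$ supported in the unit ball, and put $\vartheta_\kappa=\kappa^{-d}\vartheta(\cdot/\kappa)$. A *pattern* $(u,\zeta,v,\kappa)$ consists of $C^1$ maps $u:\mathbb R^d\to\mathbb R^d$ and $\zeta:\mathbb R^d\to\mathbb R$ vanishing outside the unit ball, a map $v\in C^1(\mathbb T^d,\mathbb R^d)$, and a number $\kappa>0$. It *suits* $(p,B_0)$ if:

(a) $\max_{x,z}|B_0+Du(x)+\zeta(x)Dv(z)|+2\kappa<L$;

(b) $T_p$ misses $\{1\le|x|\le3,\ |y-B_0x|\le\kappa\}$;

(c) $\displaystyle I:=\int_{T_p}\int\vartheta_\kappa\bigl(y-B_0x-u(x)\bigr)\,g\bigl(B_0+Du(x)+\zeta(x)Dv(z)\bigr)\,d\nu_p\,d\mathcal H^d<1.$

We claim that some pattern suits $(p,B_0)$ whenever $p\notin\Sigma$, $B_0\in\mathcal B_L$, $P_{T_p}(B_0)\ne0$ and $g_p(B_0)=0$.

Choose the sign of $P=P_{T_p}$ so that $P(B_0)>0$. Then $P_+$ is not dominated. So there are $B_1$ and $v$ with $\max|B_1+Dv|<L$ and $\int g(B_1+Dv)\,d\nu_p<P(B_1)$. By Lemma 5 there is a smooth path $B(s)$ in $\{P>0\}\cap\mathcal B_L$ that equals $B_0$ for $s\ge0$ and $B_1$ for $s\le-1$. Put
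$$F(x)=B(\varepsilon\log|x|)\,x,\qquad u(x)=F(x)-B_0x.$$
Since $DF(x)=B(\varepsilon\log|x|)+O(\varepsilon)$, we have $\max|DF|<L$ for small $\varepsilon$. The graphs of the matrices $B(s)$ are uniformly transversal to $T_p$, so $|y-F(x)|\ge c|x|$ on $T_p$ for some $c>0$.

Choose $0\le\zeta\le1$, equal to $1$ near $0$ and supported in a ball on which $F(x)=B_1x$. For small $\kappa$, conditions (a) and (b) hold, and the integrand in (c) is supported where $\zeta=1$. Thus $I=\int g(B_1+Dv)\,d\nu_p/P(B_1)<1$, which proves the claim.

Conditions (a)–(c) together are open. From now on we use only patterns from a fixed countable dense set.

Let $\chi(s)$ equal $0$ for $s\le0$, $3s^2-2s^3$ on $[0,1]$, and $1$ for $s\ge1$. A pattern, a rational centre $q$, a rational radius $r$ and an index $i$ determine a random *bump*
$$x\mapsto r\,u(\tilde x)+i^{-1}\zeta(\tilde x)v(ix)+r\kappa\,\chi(R-|\tilde x|)\,y',\qquad \tilde x=(x-q)/r.$$
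Here $R$ is uniform in $[2,3]$, and $y'$ is independent of $R$ with density $\vartheta$.

**Step 3: generic maps.** Fix $f_0$. For almost every affine $a$, the map $f=f_0+a$ has the following properties.

(G1) Its graph misses $\Sigma$, and $P_{T_p}(Df(x))\ne0$ at every point $p=(x,f(x))$.

(G2) There is $H<\infty$ such that, for infinitely many $i$, the graph meets $\Gamma_i$ in at most $H$ points and $\mu_i\{|y-f(x)|\le s\}\le Hs^d$ for all $s>0$.

(G3) For every $i$ and every finite, possibly empty, sum $b$ of independent bumps with index $i$, almost surely $f+b$ is caught by $\Gamma_i$ or lies outside $\mathcal F_L$.

For (G1), apply the Besicovitch–Federer theorem to the image of $\Sigma$ under $(x,y)\mapsto(x,y-f_0(x))$, and apply the area formula to $\Gamma$.

For (G2), fix the linear part of $a$. By the area formula and the maximal inequality, the constant terms for which a given pair $(i,H)$ fails form a set of measure $O(1/H)$, uniformly in $i$. Now use Fatou's lemma and let $H\to\infty$.

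Property (G3) follows from Fubini's theorem, because only countably many random sums are involved.

**Step 4: removing the catches.** Suppose that $f\in\mathcal F_L$ satisfies (G1)–(G3) and is not caught by $\Gamma$. Along a subsequence of the indices in (G2), the intersections of its graph with $\Gamma_i$ converge to a finite, possibly empty, subset of the graph.

At each point $p=(x_0,f(x_0))$ of this subset, Step 2 gives a pattern suiting $(p,Df(x_0))$. Place an independent bump with this pattern, radius $r$, and centre $q$ within $r^2$ of $x_0$. Let $b$ be the sum of the bumps.

For $r$ small and then $i$ large, the balls $|x-q|\le3r$ are disjoint, and $f+b\in\mathcal F_L$ by (a). Also, all intersections of the graph of $f$ with $\Gamma_i$ lie over the inner balls $|x-q|<r$. We estimate the expected number of catches of $f+b$ by $\Gamma_i$ for one bump.

Over $|x-q|\le r$, the random term is a translation. By (4), weak convergence and (7), the upper limit of the expected number of catches there, as $i\to\infty$ and then $r\to0$, is at most $I<1$.

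Over the annulus $r<|x-q|\le3r$, a catch requires $\chi=\chi(R-|\tilde x|)>0$ and
$$\frac{y-f(x)}{r\kappa\chi}=y'.$$
Where the left side has norm at most $1$, its $d$-dimensional Jacobian is at most $C(r\chi)^{-d}$, with $C$ independent of $r$ and $i$. Put $s=|y-f(x)|/(r\kappa)$ and $A_r=\{r\le|x-q|\le3r,\ s\le1\}$. Since $\chi$ vanishes quadratically,
$$\mathbb E_R\bigl[\chi^{-d}1_{\chi\ge s}\bigr]\le Cs^{1/2-d}.$$
So for every $\delta\in(0,1)$, the expected number of catches over the annulus is at most
$$Cr^{-d}\int_{A_r}s^{1/2-d}\,d\mu_i\le CH\delta^{1/2}+C\delta^{-d}r^{-d}\mu_i(A_r).$$
Here we applied (G2) on dyadic ranges of $s\le\delta$. By (7) and (b), $\limsup_i\mu_i(A_r)\le\mu(A_r)=o(r^d)$. Hence the contribution of the annulus tends to zero in the iterated limit.

For suitable $r$ and $i$, each bump therefore has fewer than one expected catch. By independence, with positive probability $f+b$ is not caught at all. This contradicts (G3). ∎

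## 5. Reduction to a statement about tangent planes

A *sheet* is a function of $B$ of the form $(\pm\det(A-B))_+$ or $|\det(A-B)|$. Equivalently, it is $g/J_T$, where $g$ is a nonzero mark of the graph $T$ of $A$. In particular, (3) holds for sheets.

A *state* is a pair $(\rho,S)$, where $\rho>0$ and $S$ is a countable, possibly empty, family of sheets with
$$\sum_{\phi\in S}\phi\le\rho\quad\text{on }\mathcal B_2.$$

An *integrand* is a function $F(g,\rho)\ge0$, defined for nonnegative multiples $g$ of marks and for $\rho>0$, with three properties. It is positively $1$-homogeneous in $g$, it is continuous on $\mathcal G\times(0,\infty)$, and it vanishes when $g=0$ on $\mathcal B_2$.

Fix a positive trigonometric polynomial $\xi$ on $\mathbb T^d$ of mean $1$. Let $\mathcal S_0$ be the set of all states. For an integrand $F$ and a continuous function $b$ on $(0,\infty)$, call $(F,b)$ *valid on $\mathcal S_k$* if $\sum_{\phi\in S}F(\phi,\rho)\le b(\rho)$ for all $(\rho,S)\in\mathcal S_k$.

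Let $\mathcal S_{k+1}$ consist of the states $(\rho,S)$ for which there are measures $\nu_\phi$, each $1$-dominating the corresponding $\phi\in S$, such that
$$\sum_{\phi\in S}\int F\bigl(g,\rho\xi(z)\bigr)\,d\nu_\phi(z,g)\le\int_{\mathbb T^d}b\bigl(\rho\xi(z)\bigr)\,dz\tag{8}$$
for every pair $(F,b)$ valid on $\mathcal S_k$. By induction, $\mathcal S_{k+1}\subset\mathcal S_k$. By monotone convergence, (8) also applies when $F$ is an increasing limit of integrands.

**Proposition 7.** *For every $K>0$ there are $\xi$ and $k_*\ge1$ such that every sheet of every state $(K,S)\in\mathcal S_{k_*}$ vanishes on $\mathcal B_{1/4}$.*

We prove this in Sections 6 and 7.

*Proof of Theorem 2, assuming Proposition 7.* Fix $K$, and take the corresponding $\xi$ and $k_*$. Let $\rho$ be positive and continuous on $Q$, and let $L\ge2$. An *$(L,\rho)$-blocker* is an $L$-blocker satisfying
$$\int_{\Gamma\cap(U\times\mathbb R^d)}g_p(B)\,d\mathcal H^d\le\int_U\rho\qquad(U\subset Q\text{ Borel},\ B\in\mathcal B_L).\tag{9}$$
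The points with $J_{T_p}=0$ project to a null set, so almost all of their marks vanish on $\mathcal B_L$. Let $S_x$ be the family of sheets $g_p/J_{T_p}$, over the points $p\in\Gamma$ above $x$ with $J_{T_p}>0$ and $g_p\ne0$. By the area formula, $(\rho(x),S_x)$ is a state for almost every $x$, and
$$\int_\Gamma\zeta(x)F(g_p,\rho(x))\,d\mathcal H^d=\int_Q\zeta(x)\sum_{\phi\in S_x}F(\phi,\rho(x))\,dx\tag{10}$$
for all integrands $F$ and continuous $\zeta\ge0$. We say that the blocker has *rank $k$* if $(\rho(x),S_x)\in\mathcal S_k$ almost everywhere. Put $L_k=3-k/k_*$.

**Claim.** *For each $k=k_*,\dots,0$ there is a positive continuous $\rho$ with $\int_Q\rho>K/2$ that admits no $(L_k,\rho)$-blocker of rank $k$.*

For $k=k_*$, take $\rho\equiv K$. By Proposition 7, almost all marks of a blocker of rank $k_*$ would vanish on $\mathcal B_{1/4}$. By (4), almost no small affine map would be caught, a contradiction.

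Suppose that $\rho$ works for $k+1$, and put $\rho_i(x)=\rho(x)\xi(ix)$. Then $\rho_i\to\rho$ weakly, so $\int\rho_i>K/2$ for large $i$. If no $\rho_i$ works for $k$, there are $(L_k,\rho_i)$-blockers of rank $k$ for all large $i$.

Delete from them the points whose marks vanish on $\mathcal B_{L_{k+1}}$. What remains are $L_{k+1}$-blockers, and their measures are bounded by (3) and (9). Apply Proposition 6 to obtain $\Gamma$ and $\nu_p$. Domination with $v=0$ and (6) show that $\Gamma$ is an $(L_{k+1},\rho)$-blocker.

Let $(F,b)$ be valid on $\mathcal S_k$. Apply (10) to the blockers for $\rho_i$, noting that the deletion only decreases its left side. Passing to the limit and using (6) gives
$$\int_\Gamma\zeta(x)\int F\bigl(g,\rho(x)\xi(z)\bigr)\,d\nu_p\,d\mathcal H^d\le\int_Q\zeta(x)\int_{\mathbb T^d}b\bigl(\rho(x)\xi(z)\bigr)\,dz\,dx.$$
By the area formula, (8) holds for $(\rho(x),S_x)$ at almost every $x$, with $\nu_\phi=\nu_p/J_{T_p}$.

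The exceptional set can be chosen independently of $(F,b)$. Indeed, the set of valid pairs is separable under locally uniform convergence, and by (6) the measures $\nu_\phi$, $\phi\in S_x$, have finite total mass for almost every $x$. Thus $\Gamma$ has rank $k+1$. This contradiction proves the Claim.

Take $\rho$ for $k=0$, so that there is no $(3,\rho)$-blocker at all. Choose finite sets $X_i\subset Q$ with $(2/i)^d\sum_{x\in X_i}\delta_x\to\rho\,dx$ weakly.

Suppose that for infinitely many $i$ there are labels $y_x$ such that each $f\in\mathcal F_3$ has $|f(x)-y_x|<1/i$ for some $x\in X_i$. Intersect the vertical cubes $\{x\}\times(y_x+[-1/i,1/i]^d)$ with $Q\times[-1,1]^d$, and mark them by the constant $1$. They form $3$-blockers of bounded measure. Proposition 6 then yields a $(3,\rho)$-blocker, which is impossible.

Consequently, for $K=1,2,\dots$ we can choose integers $n_K$ with $n_{K+1}\ge4n_K$ and, by rescaling, finite sets $X^{(K)}\subset[n_K,2n_K]^d$ with two properties:

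- $\#X^{(K)}\ge(K/2)(n_K/2)^d$;
- every labelling of $X^{(K)}$ leaves uncontrolled some $3$-Lipschitz map on $[n_K,2n_K]^d$ that is bounded by $n_K$.

The union of these sets satisfies (1). Given any labels, choose such a map on each cube. A point of the $K$-th cube and a point of an earlier cube are at distance at least $n_K/2$, and their values differ by at most $2n_K$. So the combined map is $4$-Lipschitz, and Kirszbraun's theorem extends it to $\mathbb R^d$. ∎

## 6. The cost of one oscillation

**Waves.** Let $\mathcal K\subset\mathbb Z^d\setminus\{0\}$ be finite and nonempty, with no two opposite elements. Call it *$\theta_0$-uniform* if, for every unit vector $e$ and every $\theta\in[\theta_0,1]$, the proportion of $\omega\in\mathcal K$ with $|e\cdot\omega|\le\theta|\omega|$ lies between $c_d\theta$ and $C_d\theta$.

Since $d\ge2$, we can fix $c_d,C_d>0$ so that such sets exist for every $\theta_0>0$. For example, take one point from each opposite pair of nonzero lattice points in a large ball. Put
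$$c_\omega(z)=\cos(2\pi\omega\cdot z),\qquad w=2|\mathcal K|^{-1/2}\sum_{\omega\in\mathcal K}c_\omega,\qquad\xi=1+\eta w.$$
A statement holds *for all fine $\xi$* if there is $\theta_0>0$ such that, for every $\theta_0$-uniform $\mathcal K$, it holds for all sufficiently small $\eta>0$.

**The potential.** Write
$$\|g\|=\|g\|_{L^2(\mathcal B_1)},\qquad\sigma(g)=\inf\{|B|:g(B)>0\},\qquad g^*(s)=\max_{|a|=|e|=1}g(s\,a\otimes e).$$
Let $\phi$ be a sheet with $\sigma=\sigma(\phi)>0$. By the maximum principle, it is the positive part of a polynomial $\pm\det(A-B)$ that is negative at $0$. So, in suitable orthonormal coordinates in the source and the target,
$$\phi=P_+,\qquad P(B)=-\det(A-B),\qquad A=\operatorname{diag}(\sigma,\sigma_2,\dots,\sigma_d),\quad\sigma_j\ge\sigma.\tag{11}$$
Put $\Lambda=\Lambda(\phi)=\sigma_2\cdots\sigma_d$, the operator norm of $\operatorname{adj}A$. Since $P(s\,a\otimes e)=s\,e\cdot(\operatorname{adj}A)a-\det A$, we have $\phi^*(s)=\Lambda(s-\sigma)_+$.

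For parameters $\gamma,\varepsilon>0$, let
$$h(t)=\gamma\sum_{j\ge3}\frac{(t_+/\varepsilon)^j}{j}\qquad(t<\varepsilon),$$
and put $h=h''=\infty$ on $[\varepsilon,\infty)$. On $(-\infty,\varepsilon)$, the function $h$ is $C^2$, convex and nondecreasing. As $t\uparrow\varepsilon$, we have $h,h'\to\infty$ and $h''/(h')^2\to1/\gamma$. For $\tau\le3/4$, define
$$W(g,\tau)=\int_0^\infty h''(\tau-s)\,g^*(s)\,ds,$$
with $0\cdot\infty=0$. For the sheet (11), $W(\phi,\tau)=\Lambda h(\tau-\sigma)$.

**Lemma 8.** *For every $H>0$ there is $\gamma>0$ with the following property. For all $\varepsilon>0$ and $\ell_0\ge1$ there is $C_1>0$ such that, for every $t_1<\varepsilon$, the following holds for all fine $\xi$.*

*Let $\phi$ be a sheet with $\sigma\ge1/4$ and $\Lambda\le H$, and let $\nu$ $1$-dominate $\phi$. Let $\tau\le3/4$ satisfy $0<t:=\tau-\sigma\le t_1$. Let $u:\mathbb T^d\to\mathbb R$ be continuous, with $\tau+u\le3/4$ and*
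$$|u-\eta\ell w|\le\ell_0\eta^2w^2\quad\text{for some number }\ell\text{ with }\ell_0^{-1}\le|\ell|\le\ell_0.$$
*Then*
$$\Delta:=\int\bigl(\|g\|+W(g,\tau+u(z))\bigr)d\nu-\|\phi\|-W(\phi,\tau)\ \ge\ \eta^2\bigl(\ell_0^{-2}h'(t)^{3/2}-C_1\bigr).$$

*Proof.* Express matrices and directions in the coordinates (11). The matrix $A$ ranges over a compact set. The constants $c$, $C$ and those in $O(\cdot)$ depend only on $d$ and $H$, and in particular not on $\gamma$. The symbol $o(\cdot)$ refers to $\eta\to0$ with $H,\gamma,\varepsilon,\ell_0,t_1,\mathcal K$ fixed, uniformly in the other data.

Assume $\gamma\le1/8$. Fix $t_0\in(0,\varepsilon)$ such that $h'\ge1$ and $h''\ge(h')^2/(2\gamma)$ on $[t_0,\varepsilon)$.

**Step 1: a supporting functional.** Put
$$\alpha=h'(t),\qquad\beta=h''(t),\qquad s=\sigma+h(t)/\alpha\in(\sigma,\tau],\qquad R=e_1\otimes e_1.$$
Then $W(\phi,\tau)=\alpha\phi(sR)$. Each $g\in\mathcal G$ is convex along $\mathbb RR$. By (3), it is therefore $C\|g\|$-Lipschitz on $[0,\frac34]R$. For small $\eta$, Jensen's inequality gives
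$$W(g,\tau+u)\ge\int_0^th''(r)\,g((\tau+u-r)R)\,dr\ge\alpha\,g((s+u)R).$$
Set $G=W(g,\tau+u)-\alpha g(sR)$ and $E=\int\|g\|\,d\nu-\|\phi\|$. The last display and domination at $sR$ give
$$G\ge-C\alpha|u|\,\|g\|,\qquad\Delta\ge E+\int G\,d\nu.\tag{12}$$
If $E>\eta^{3/4}$, then $\Delta\ge E/2$ for small $\eta$, which is more than we need. So assume $E\le\eta^{3/4}$.

**Step 2: most of $\nu$ is close to $\phi$.** We may discard all $g$ with $\|g\|=0$. Write $\hat g=g/\|g\|$ and $\bar g=\int g\,d\nu$. Then $\bar g\ge\phi$ on $\mathcal B_1$, and
$$E=\langle\bar g-\phi,\hat\phi\rangle+\frac12\int\|g\|\,\|\hat g-\hat\phi\|^2\,d\nu.\tag{13}$$
Both terms are nonnegative. Call $g$ *close* if $\|\hat g-\hat\phi\|\le\eta^{1/8}$, and *far* otherwise. With $E'=\eta^{-1/4}E$, we have
$$\int_{\rm far}\|g\|\,d\nu\le2E',\qquad E'=o(1),\qquad(E')^2+\eta E'=o(E).\tag{14}$$
In particular, the far elements contribute at least $-o(E)$ to $\int G\,d\nu$.

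Since $\sigma<3/4$, there is a ball $\mathcal O$ of radius $c$ about $\frac{13}{16}R$ whose concentric triple lies in $\mathcal B_{7/8}\cap\{P\ge c\}$. We claim that, for small $\eta$, every close $g$ has the form
$$g(B)=\lambda\,P(B-M)_+,\qquad|M|\le C\|\hat g-\hat\phi\|,\qquad0<\lambda\le C\|g\|.\tag{15}$$

To see this, write $\hat g=\tilde P_+$ or $\hat g=|\tilde P|$, where $\tilde P$ is a multiple of some $P_T$. Let $\hat P=P/\|\phi\|$. Consider any sequence along which $A$ converges and $\|\hat g-\hat\phi\|\to0$. Then $\tilde P^2-\hat P^2\to0$ in measure on $\mathcal O$. The degrees are bounded, so the convergence is also coefficientwise. Hence $\tilde P\mp\hat P\to0$ along subsequences.

As $P(0)<0$, both $(-\hat P)_+$ and $|\hat P|$ stay away from $\hat\phi$. So for small $\eta$ we have $\hat g=\tilde P_+$, with $\tilde P$ near $\hat P$ and positive on $\mathcal O$. Comparing on $\mathcal O$ gives $\tilde P-\hat P=O(\|\hat g-\hat\phi\|)$.

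In particular $\tilde P$ has degree $d$, so $T$ is a graph and $\tilde P=-\lambda'\det(A'-B)$. The terms of degrees $d$ and $d-1$ determine $\lambda'$ and $\lambda'A'$ linearly. This proves (15), with $M=A'-A$.

Let $\nu^*$ be the restriction of $\lambda\,d\nu$ to the close elements. By (13) and (15),
$$\int|M|^2\,d\nu^*\le CE.\tag{16}$$

**Step 3: the Fourier coefficients have almost rank one.** For $\omega\in\mathbb Z^d$, put
$$m_\omega=\int c_\omega\,d\nu^*,\qquad M_\omega=\int Mc_\omega\,d\nu^*,\qquad q_\omega(B)=\int P(B-M)\,c_\omega\,d\nu^*.$$
On $\mathcal O$ we have $q_0-P=\bar g-\phi-\int_{\rm far}g\,d\nu$. By (13) and (14), its $L^1(\mathcal O)$ norm is $O(E')$. So $q_0=P+O(E')$ coefficientwise, and $m_0=1+O(E')$.

For $\omega\ne0$, let $n=\omega/|\omega|$. Apply (5) with $B\in\mathcal O$ and $v=a\sin(2\pi\omega\cdot z)/(2\pi|\omega|)$, where $|a|\le c$. Then $Dv=c_\omega\,a\otimes n$. Since $P$ is affine along rank-one lines, we get
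$$P(B)\le q_0(B)+\partial_{a\otimes n}q_\omega(B)+CE'.$$
Using both $a$ and $-a$, we conclude that $\partial_{a\otimes n}q_\omega=O(E')$ coefficientwise for all $|a|\le1$. In the variable $X=A-B$, the homogeneous parts of degrees $d-1$ and $d-2$ give
$$m_\omega\,\partial_{a\otimes n}\det X=O(E'),\qquad\partial_{a\otimes n}\partial_{M_\omega}\det X=O(E').$$
Complete $n$ to an orthonormal basis $n,f_2,\dots,f_d$, and take $Xn=Xf_2=0$. The second expression becomes $\pm\det(a,M_\omega f_2,Xf_3,\dots,Xf_d)$. Thus $M_\omega f_2=O(E')$ for every unit vector $f_2\perp n$. With $a_\omega=M_\omega n$, we obtain
$$m_\omega=O(E'),\qquad M_\omega=a_\omega\otimes n+O(E')\qquad(\omega\ne0).\tag{17}$$

It follows that the Gram matrix of $(c_\omega)_{\omega\in\mathcal K}$ in $L^2(\nu^*)$ is $\frac12\mathrm{Id}+o(1)$. Hence, for small $\eta$,
$$\sum_{\omega\in\mathcal K}\Bigl|\int Zc_\omega\,d\nu^*\Bigr|^2\le\int|Z|^2\,d\nu^*\qquad(Z\in L^2(\nu^*)).\tag{18}$$
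Also $\int w^2\,d\nu^*\le3$ and $\eta\int w\,d\nu^*=o(E)$. Therefore
$$\int u\,d\nu^*\ge-3\ell_0\eta^2-o(E),\qquad\int u^2\,d\nu^*\le4\ell_0^2\eta^2.\tag{19}$$

**Step 4: expansion of the potential.** For a close $g$, put $A'=A+M$. Let $\Lambda'$ be the operator norm of $\operatorname{adj}A'$, let $\tilde\Lambda=(\operatorname{adj}A')_{11}\le\Lambda'$, and let $\tilde\sigma=\det A'/\tilde\Lambda$. Then
$$G/\lambda=\Lambda'\,h\bigl(\tau+u-\det A'/\Lambda'\bigr)-\alpha\tilde\Lambda(s-\tilde\sigma)_+.\tag{20}$$
Direct expansion gives
$$\tilde\sigma=\sigma+M_{11}+O(|M|^2),\qquad\tilde\Lambda=\Lambda\Bigl(1+\sum_{j\ge2}\frac{M_{jj}}{\sigma_j}\Bigr)+O(|M|^2).$$
For $j\ge2$, the $(1,j)$ and $(j,1)$ entries of $\operatorname{adj}A'$ are $-\Lambda M_{1j}/\sigma_j$ and $-\Lambda M_{j1}/\sigma_j$, up to $O(|M|^2)$. The operator norm is at least the length of any row or column, so
$$\Lambda'-\tilde\Lambda\ge c\sum_{j\ge2}(M_{1j}^2+M_{j1}^2)-C|M|^3.\tag{21}$$
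Note that the first term of (20) is nondecreasing as a function of $\Lambda'$.

*Case $t\le t_0$.* Let $C'$ denote constants depending only on $d,H,\gamma,\varepsilon,\ell_0$. By convexity,
$$h(\tau+u-\tilde\sigma)\ge h(\tau-\tilde\sigma)+u\,h'(\tau-\tilde\sigma)\ge\alpha(s-\tilde\sigma)_++\alpha u-C'|u||M|.$$
Replacing $\Lambda'$ by $\tilde\Lambda$ in (20) therefore gives $G/\lambda\ge\alpha\Lambda u-C'|u||M|$. By (12), (16) and (19),
$$\Delta\ge E/2-C'\eta\sqrt E-C'\eta^2\ge-C'\eta^2.$$
This suffices, since $h'(t)\le h'(t_0)$.

*Case $t_0<t\le t_1$.* For small $\eta$ we have $s>\tilde\sigma$, and the derivative of $x\mapsto xh(\tau+u-\det A'/x)$ is at least $c\alpha$ on $[\tilde\Lambda,\Lambda']$. Use (21), and expand $h$ to second order at $t$. With $u_0=\eta\ell w$, this gives
$$\begin{aligned}G/\lambda\ge{}&\alpha\Lambda u+\alpha\Lambda u_0\sum_{j\ge2}\frac{M_{jj}}{\sigma_j}+c\beta(u_0-M_{11})^2\\&+c\alpha\sum_{j\ge2}(M_{1j}^2+M_{j1}^2)-o(|M|^2+\eta^2).\end{aligned}$$
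Let $b=\eta\ell|\mathcal K|^{-1/2}$. Then $u_0=2b\sum_{\mathcal K} c_\omega$, and $\int u_0c_\omega\,d\nu^*=b+o(\eta)$ for $\omega\in\mathcal K$. For each $\omega$, write $a_\omega=(a_1,a')$ and $n_1=e_1\cdot\omega/|\omega|$.

Integrate the last inequality against $\nu^*$. Use (19) for the first term, (17) for the second, and (17) and (18) for the squares. Of the term $E$ in (12), one half bounds $c\sum_\omega|a'|^2$ up to $o(E)$, by (16)–(18). The other half absorbs all the errors $o(E)$. We obtain
$$\begin{aligned}\Delta\ge{}&\sum_{\omega\in\mathcal K}\Bigl[c\beta(b-a_1n_1)^2+c\alpha a_1^2(1-n_1^2)\Bigr]\\&+\sum_{\omega\in\mathcal K}\Bigl[c(1+\alpha n_1^2)|a'|^2-C\alpha|b||a'|\Bigr]-(C\ell_0\alpha+1)\eta^2.\end{aligned}\tag{22}$$

Put $\theta=\sqrt{\alpha/\beta}\le\frac12\alpha^{-1/2}\le\frac12$. Choose $\theta_0$ below the minimum of $\theta$ over $t\in[t_0,t_1]$.

If $|n_1|\le\theta$, then $\alpha a_1^2\ge\beta(a_1n_1)^2$, so the first bracket in (22) is at least $c\beta b^2$. By uniformity of $\mathcal K$, the first sum is at least
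$$c\eta^2\ell^2\beta\theta\ge c\eta^2\ell^2\gamma^{-1/2}\alpha^{3/2}.$$
The second bracket is at least $-C\alpha^2b^2/(1+\alpha n_1^2)$. By uniformity and dyadic summation, the average of $1/(1+\alpha n_1^2)$ over $\mathcal K$ is at most $C\alpha^{-1/2}$. So the second sum is at least $-C\eta^2\ell^2\alpha^{3/2}$.

Now fix $\gamma=\gamma(d,H)$ so small that $c\gamma^{-1/2}-C\ge2$. Then
$$\Delta\ge\eta^2\bigl(2\ell_0^{-2}\alpha^{3/2}-C\ell_0\alpha-1\bigr)\ge\eta^2\bigl(\ell_0^{-2}\alpha^{3/2}-C_1\bigr),$$
with $C_1$ independent of $t_1$ and $\xi$. ∎

## 7. Proof of Proposition 7

Let $\Pi(r,s)$ denote the following statement:

> For all fine $\xi$ there is $k$ such that every sheet of every state $(\rho,S)\in\mathcal S_k$ with $\rho\le r$ has $\sigma\ge s$.

By (3), $\Pi(r,3/4)$ holds for some $r>0$. Also by (3), there is $\delta=\delta(d)>0$ such that every sheet with $\sigma<1/4$ has mean greater than $4\delta$ over $\mathcal B_{1/2}$. We prove that
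$$\Pi(r,s)\ \Longrightarrow\ \Pi(r+\delta,\,s-2\varepsilon)\qquad\bigl(r>0,\ \tfrac12<s\le\tfrac34,\ \varepsilon>0\bigr).\tag{23}$$
Applying this $\lceil K/\delta\rceil$ times, with $\varepsilon$ small enough, proves the proposition.

Assume $\Pi(r,s)$. Let $k$ be the index it provides for $\xi$, and put $r'=r+2\delta$.

**Step 1: a rough bound up to density $r'$.** Let $F(g)$ be the mean of $g$ over $\mathcal B_{1/2}$. Put $q=\int\sqrt\xi<1$ and
$$b_j(\rho)=(\rho-r+\delta)_++q^j\sqrt{r\rho}.$$
We show by induction that $(F,b_j)$ is valid on $\mathcal S_{k+j}$. If $\rho\le r$, then $\sum_SF=0$. If $\rho>r$, the case $j=0$ follows from $\sum_SF\le\rho\le b_0(\rho)$. For the inductive step, domination and (8) give
$$\sum_SF\le\int b_j(\rho\xi)=b_{j+1}(\rho),$$
provided $\eta$ is so small that $r\min\xi\ge r-\delta$.

For large $j$ we have $b_j\le4\delta$ on $(0,r']$. So, after increasing $k$, all sheets of states in $\mathcal S_k$ with $\rho\le r'$ have $\sigma\ge1/4$. All states below belong to $\mathcal S_k$.

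**Step 2: a barrier.** Choose a smooth function $\psi$ on $[0,\infty)$ with
$$\psi'<0,\qquad\psi<s,\qquad\psi(r+\delta)>s-\varepsilon,\qquad\psi(r')<0.$$
Take $\gamma$ from Lemma 8 with $H=4r'$. For $0\le\lambda\le1$, put
$$F_\lambda(g,\rho)=\|g\|+W(g,\psi(\rho)-\lambda).$$
Truncating $h''$ shows that $F_\lambda$ is an increasing limit of integrands. By (3), every state satisfies $\sum_S\|\phi\|\le C_0\rho$, with $C_0=C_0(d)$.

Call a sheet of a state *active* if $t:=\psi(\rho)-\lambda-\sigma>0$. Inactive sheets have $W=0$. If a state has an active sheet, then $r<\rho<r'$, and that sheet satisfies
$$\tfrac14\le\sigma<\tfrac34,\qquad4^{1-d}\le\Lambda\le H.$$
The last bound holds because $\Lambda(1-\sigma)=\phi^*(1)\le\rho$. By (3), a state has at most $N_0=N_0(d,r')$ active sheets.

Suppose $\rho\in[r,r']$ and $|\xi-1|\le1/2$. Then $u=\psi(\rho\xi)-\psi(\rho)$ satisfies the hypotheses of Lemma 8, with $\tau=\psi(\rho)-\lambda$, $\ell=\rho\psi'(\rho)$, and a constant $\ell_0$ independent of $\xi$. Let $C_1$ be the constant given by the lemma.

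Choose $\Theta\ge2C_0r'+2$ so large that the following holds: whenever $\rho\le2r'$ and $\Theta-1<\sum_SF_\lambda<\infty$, some active sheet satisfies
$$\ell_0^{-2}h'(t)^{3/2}\ge N_0C_1+1.\tag{24}$$
This is possible because some active sheet then has $h(t)\ge(\Theta-1-2C_0r')/(N_0H)$.

Next choose $t_1<\varepsilon$ with $4^{1-d}h(t_1)>\Theta$. Then $\sum_SF_\lambda\le\Theta$ forces $t\le t_1$ for every sheet of the state. None of these constants depends on $\xi$, so we may now take $\xi$ fine enough for Lemma 8.

**Step 3: sliding the barrier.** For $j\ge k$, put
$$m_j(\lambda)=\sup\Bigl\{\sum_{\phi\in S}F_\lambda(\phi,\rho):(\rho,S)\in\mathcal S_j,\ \rho\le2r'\Bigr\}.$$
This is nonincreasing in $j$. No sheet is active when $\lambda=1$, so $m_k(1)\le\Theta$.

Suppose that $\Theta-1<m_j(\lambda)\le\Theta$. Then $\sum_SF_\lambda\le\max\{m_j(\lambda),C_0\rho\}$ on all of $\mathcal S_j$. Consider a state in $\mathcal S_{j+1}$ with $\rho\le2r'$ and $\sum_SF_\lambda>\Theta-1$. It has an active sheet satisfying (24). In particular $\rho<r'$, so $\rho\xi\le2r'$.

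Apply Lemma 8 to its active sheets. For the inactive ones, domination gives $\int\|g\|\,d\nu_\phi\ge\|\phi\|$. Summing and using (8), we get
$$\sum_{\phi\in S}F_\lambda(\phi,\rho)+\eta^2\le\sum_{\phi\in S}\int F_\lambda(g,\rho\xi)\,d\nu_\phi\le m_j(\lambda).$$
Thus $m_{j+1}(\lambda)\le\max\{\Theta-1,\ m_j(\lambda)-\eta^2\}$. It follows that $m_j(\lambda)\le\Theta$ implies $m_{j'}(\lambda)\le\Theta-1$ for some $j'\ge j$.

Choose $\lambda_0>0$ with $N_0H\bigl(h(t_1+\lambda_0)-h(t_1)\bigr)\le1$. By convexity of $h$, the bound $m_{j'}(\lambda)\le\Theta-1$ implies $m_{j'}((\lambda-\lambda_0)_+)\le\Theta$.

Alternating these two implications finitely many times, starting from $\lambda=1$, we reach an index $j$ with $m_j(0)\le\Theta$. Every sheet of a state in $\mathcal S_j$ with $\rho\le r+\delta$ then satisfies
$$\sigma\ge\psi(\rho)-t_1>s-2\varepsilon.$$
This proves (23), and with it Proposition 7 and Theorem 2. ∎
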